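\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Mat}{\mathcal{M}}
\newcommand{\Ind}{\mathcal{I}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Emp}{\mathrm{Emp}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The Sample Complexity of Optimal Auctions\\ Under Feasibility Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how many samples a seller needs from each of $n$ independent,
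non-identical regular bidders in order to earn a $1-\eps$ fraction of the
optimal revenue, when the winners must satisfy a downward-closed feasibility
constraint. We find that the answer is governed by one combinatorial parameter
of the constraint, its \emph{exchange number} $\kappa\in[1,n]$. In every
downward-closed market, an empirical Myerson auction succeeds with
$O(\kappa/\eps^3)$ samples, and every learner needs $\Omega(\kappa/\eps^3)$
samples once $\eps$ is below an absolute constant times $\kappa/n$. For
matroids, where $\kappa$ is the fractional covering number, and for conflict
graphs, where $\kappa$ is one more than the maximum degree, the lower bound holds
for all $\eps$ below an absolute constant. For example, the sample complexity is
$\Theta(n/(k\eps^3))$ for $k$ identical items. It is $\Theta(1/\eps^3)$ for the
forests of a simple planar graph, however many bidders there are.
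\end{abstract}

\section{Introduction}

Myerson's theorem~\cite{myerson81} tells a seller how to maximize revenue in any
single-parameter market, provided she knows the distribution of every bidder's
value. Usually she has only past data. Cole and Roughgarden~\cite{cr14} turned
this objection into a quantitative problem by asking how many samples can replace
knowledge of the distributions. For one item and $n$ regular bidders, Guo, Huang
and Zhang~\cite{ghz19} showed that a $1-\eps$ fraction of the optimal revenue
takes $n/\eps^3$ samples per bidder, up to logarithmic factors.

Myerson's theorem covers far more than one item, and for regular bidders under
other feasibility constraints the problem has remained open. For matroids, the
known upper bounds grow at least linearly in $n$, whatever the matroid. Outside
matroids, the monotonicity property behind the best upper bounds is
false~\cite{chmy23}. The question of this paper is, ``Given a feasibility
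constraint, how many samples per bidder are necessary and sufficient to learn a
nearly optimal auction for regular bidders?''

The answer has a short description. Give the bidders nonnegative weights. For
each bidder, ask how much of the maximum feasible weight must be given up in
order to reserve a place for her. Add these amounts and divide by the maximum
feasible weight. The \emph{exchange number} $\kappa$ is the largest ratio that
any weights can produce. We prove that the sample complexity is
\[
  \Theta(\kappa/\eps^3),
\]
with absolute constants and no logarithmic factors. The upper bound
(Theorem~\ref{thm:upper}) holds for every downward-closed market and every
$\eps$. The lower bound (Theorem~\ref{thm:lower}) holds for every downward-closed
market when $\eps\le c\kappa/n$, where $c>0$ is an absolute constant. For
matroids and conflict graphs it holds for all $\eps\le c$. In general markets the
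threshold $\kappa/n$ cannot be raised by more than a constant factor
(Example~\ref{ex:sharp}).

The intuition comes from the work of Arsenis, Drosis and
Kleinberg~\cite{adk20} on misspecified bidders. They run Myerson's mechanism in a
matroid market where some distributions are wrong. They evaluate the correctly
specified (``green'') bidders by Myerson's lemma, and observe that a misspecified
(``red'') winner pays at least the virtual value she displaces. When
distributions are learned, every bidder is slightly red, so we apply this
accounting inside each payment. A payment consists of the displaced weight and a
margin. The displaced weight is recovered however wrong the model is, and the
margin is the profit in a pricing problem with one buyer. Samples determine that
profit well, except among the buyer's rarest and highest values. Ignorance of
those values makes the seller serve the buyer a little too often, and each such
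sale costs the displaced weight. The exchange number bounds the total of these
costs.

Three comparisons with earlier bounds are worth drawing.
\begin{itemize}
\item For a matroid with rank function $r$ we have $\kappa=\max_S |S|/r(S)$.
Devanur, Huang and Psomas~\cite{dhp16} proved an upper bound of
$O(n\eps^{-4}\log^2(n/\eps))$ for matroids, and the method of~\cite{ghz19} also
extends to matroids, again with at least linear dependence on $n$. We obtain the
exact order for each matroid separately. It is $n/(k\eps^3)$ for $k\le n$
identical items, and it is free of $n$ whenever a bounded number of feasible sets
cover the bidders.
\item Since $\kappa\le n$, no downward-closed market needs more than
$O(n/\eps^3)$ samples. Thus no constraint is harder than the single-item
constraint by more than a constant factor. We know of no earlier bound of this
order for regular bidders outside matroids, even up to logarithms.
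\item Outside matroids, a small cover does not help. If one bidder conflicts with
all the others, who are mutually compatible, then two feasible sets cover the
market and yet $\kappa=n$. This is the configuration, one bidder against many,
that breaks revenue monotonicity in~\cite{adk20}.
\end{itemize}

\subsection{Related Work}

\emph{Learning auctions from samples.} Dhangwatnotai, Roughgarden and
Yan~\cite{dry15} showed that a single regular buyer can be priced nearly
optimally from the empirical distribution, if one guards against its highest
samples. Huang, Mansour and Roughgarden~\cite{hmr18} proved a lower bound of
$\Omega(\eps^{-3})$ for that problem. Cole and Roughgarden~\cite{cr14} extended
the guarded approach to several bidders, and our mechanism is a variant of their
empirical Myerson auction. The novelty in our upper bound lies in the analysis.
Our lower bound follows the template of~\cite{cr14,hmr18,ghz19}, in which a
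deterministic bidder competes with bidders whose tails are hard to tell apart. We
add the choice of weights that fits this template to an arbitrary market.

General feasibility constraints have been studied mainly for bounded or
light-tailed values~\cite{mr15,dhp16,gn17}. The closest work is that of Chen,
Huang, Majdi and Yan~\cite{chmy23}. They give bounds for \emph{additive} error
and bounded values, which are tight up to logarithms in the worst case over
markets with a given size and rank. Regular distributions are unbounded and may
have very different scales, so those bounds do not give a multiplicative
guarantee for them.

\emph{Revenue monotonicity.} The analysis of~\cite{ghz19} relies on strong revenue
monotonicity~\cite{dhp16}: Myerson's auction for one distribution earns at least
as much when run on a stochastically larger one. Among downward-closed markets
this characterizes matroids~\cite{chmy23}, as does monotonicity under
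misspecified bidders~\cite{adk20}. Our upper bound uses neither property, only
the charging argument behind the second. Charging payments to displaced virtual
values goes back at least to Hartline and Roughgarden~\cite{hr09}.
Appendix~\ref{app:red} shows that in matroid markets our guarantee also survives
arbitrary corruption of an unknown set of bidders.

\section{Preliminaries}

\subsection{Matroids and the Exchange Number}

A \emph{market} $\Mat=([n],\Ind)$ consists of $n$ bidders and a downward-closed
family $\Ind$ of feasible sets. We assume every singleton is feasible, since
other bidders can be discarded. We write $S+i$ and $S-i$ for adding and removing
an element, $w(S)$ for $\sum_{i\in S}w_i$, and $z^+$ for $\max\{z,0\}$.

For weights $w\in\mathbb{R}^n_{\ge0}$, define
\[
 W(w)=\max_{S\in\Ind}w(S),\qquad
 W_i^{\rm out}(w)=\max_{S\in\Ind,\ i\notin S}w(S),\qquad
 W_i^{\rm in}(w)=\max_{S\in\Ind,\ i\in S}w(S-i).
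\]
The \emph{threshold} of bidder $i$ is $\tau_i(w)=W_i^{\rm out}(w)-W_i^{\rm in}(w)$.
It is nonnegative and does not depend on $w_i$. Bidder $i$ belongs to every
maximum-weight set if $w_i>\tau_i$, and to none if $w_i<\tau_i$. Moreover,
\begin{equation}\label{eq:marginal}
 W(w)=W_i^{\rm out}(w)+(w_i-\tau_i(w))^+ .
\end{equation}

\begin{definition}[Exchange number]
The \emph{displacement} of bidder $i$ is
$d_i(w)=W(w)-W_i^{\rm in}(w)=\max\{w_i,\tau_i(w)\}$. The \emph{exchange number} of
$\Mat$ is
\[
 \kappa=\max_{w\ne0}\ \frac{\sum_{i} d_i(w)}{W(w)} .
\]
\end{definition}

The maximum exists because the ratio is continuous and invariant under scaling.
Since $w_i\le d_i\le W$, we have $1\le\kappa\le n$. We will use two immediate
inequalities:
\begin{equation}\label{eq:sums}
 \sum_i (w_i-\tau_i(w))^+\le W(w),\qquad \sum_i\tau_i(w)\le\kappa\,W(w).
\end{equation}

\paragraph{Matroids}
When $\Mat$ is a matroid, $r$ denotes its rank function and $\spn(S)$ the closure
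of $S$; see~\cite{oxley}. Optimality of the greedy algorithm gives
\begin{equation}\label{eq:layers}
 W(w)=\int_0^\infty r(\{i:w_i>y\})\,dy .
\end{equation}

\paragraph{Conflict graphs}
Here the bidders are the vertices of a graph, and a set is feasible if it
contains no edge. Examples include matching markets and single-minded bidders
with known bundles of distinct goods.

\begin{proposition}\label{prop:kappa}
For a matroid, $\kappa=\max_{S\neq\emptyset}|S|/r(S)$. For a conflict graph of
maximum degree $\Delta$, $\kappa=\Delta+1$, and this is attained by putting
weight $1$ on a vertex of degree $\Delta$ and weight $0$ elsewhere.
\end{proposition}

The proof is in Appendix~\ref{app:proofs}. By Edmonds' theorem~\cite{edmonds65},
$\lceil\kappa\rceil$ is the least number of independent sets that cover a matroid.
The rank-$k$ uniform matroid has $\kappa=n/k$. The graphic matroid of a simple
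planar graph has $\kappa<3$.

\subsection{Optimal Mechanism Design}

Bidder $i$ has a nonnegative value $v_i\sim F_i$, independently of the others. A
mechanism is \emph{truthful} if it is dominant-strategy incentive compatible and
individually rational. It may be randomized. We write $\Rev$ for expected
revenue, and $\OPT$ for its supremum over truthful mechanisms.

Fix one distribution $F$. Let $q(p)=\Pr[v\ge p]$, and for $x\in(0,1]$ let
$P(x)=\max\{p:q(p)\ge x\}$. Then
\begin{equation}\label{eq:galois}
 P(x)\ge p \iff q(p)\ge x ,
\end{equation}
so we may write $v=P(\xi)$ with $\xi$ uniform on $(0,1]$. The distribution is
\emph{regular} if its revenue curve $R(x)=xP(x)$ is concave. This allows an atom
at the top of the support, and in particular deterministic values. The
\emph{virtual value} is $\phi=R'(\xi)$. We put $c=\lim_{x\downarrow0}R(x)$, which
is zero unless the tail is very heavy. The best profit from selling to this buyer
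at a cost $\tau\ge0$ is
\begin{equation}\label{eq:u}
 u(\tau)=\sup_{p}\,(p-\tau)^+q(p)=\sup_x\,(R(x)-\tau x)=c+\E(\phi-\tau)^+ .
\end{equation}
It is finite and nonincreasing in $\tau$. A subscript $i$ attaches any of these
objects to $F_i$.

\begin{lemma}[\cite{myerson81,br89}]\label{lem:myerson}
For regular bidders, every truthful mechanism satisfies
$\Rev\le\sum_i c_i+\E\sum_{i\text{ wins}}\phi_i$. Hence
$\OPT\le\sum_ic_i+\E\, W(\phi^+)$. If the values are bounded, then every $c_i$ is
zero and $\OPT=\E\, W(\phi^+)$.
\end{lemma}

\begin{definition}[Sample complexity]
A \emph{learner} knows $\Mat$, receives $N$ independent samples from each $F_i$,
and outputs a truthful mechanism. We let $N(\Mat,\eps)$ be the least $N$ for which
some learner, for all regular $F_1,\dots,F_n$, outputs with probability at least
$2/3$ a mechanism with $\Rev\ge(1-\eps)\OPT$.
\end{definition}

Our bounds have the same order if the guarantee is instead required in
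expectation over the samples. The upper bound is proved in that form, and the
lower bound transfers by Markov's inequality.

\section{Learning with Misspecified Virtual Values}
\label{sec:upper}

We first analyze Myerson's mechanism when it is given the wrong virtual values.
A \emph{weight function} is a nondecreasing, right-continuous function
$\psi:[0,\infty)\to[0,\infty)$ that takes finitely many values. Given weight
functions $\psi_1,\dots,\psi_n$, the \emph{weighted mechanism} works as follows.
\begin{itemize}
\item Give bidder $i$ the weight $w_i=\psi_i(v_i)$, and discard bidders of weight zero.
\item Serve a feasible set of maximum weight, breaking ties by a fixed order on sets.
\item Charge each winner the smallest bid with which she would have won.
\end{itemize}
Once the other bids are fixed, bidder $i$ faces a posted price, so the mechanism
is truthful. If her threshold is $\tau$, that price is
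\[
 \min\{b:\psi_i(b)>\tau\}\qquad\text{or, when }\tau>0,\text{ possibly}\qquad
 \min\{b:\psi_i(b)\ge\tau\}.
\]
We call these the \emph{critical prices at $\tau$}. The minimum of an empty set
is $\infty$, and the price $\infty$ sells with probability $0$ and earns profit $0$.

To see what should be asked of $\psi_i$, take a single item. The winner has the
highest weight $w_i$, displaces the second-highest weight $\tau_i$, and pays some
price $p$. Write $w_i=\tau_i+(w_i-\tau_i)$ and $p=\tau_i+(p-\tau_i)$. The displaced
weight occurs in both expressions, whatever $\psi_i$ may be. So we need only
compare the excess weight $w_i-\tau_i$ with the margin $p-\tau_i$. For a green
bidder in~\cite{adk20} the two have the same expectation. For a red bidder one
knows only that the margin is nonnegative. The following definition lies between
these cases.

\begin{definition}[Accuracy]
For a weight function $\psi$ and a true distribution $F$, let
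\[
 U_\psi(\tau)=\E_{v\sim F}(\psi(v)-\tau)^+,\qquad
 \gap_\psi(\tau)=\max_{p\text{ critical at }\tau}\big[U_\psi(\tau)-(p-\tau)q(p)\big].
\]
A random weight function $\psi$ is \emph{$(\theta,\delta)$-accurate} for $F$ if
$\E\, U_\psi(0)<\infty$ and, for every fixed $\tau\ge0$,
\begin{align}
 \E\, U_\psi(\tau)&\ge(1-\theta)\,u(\tau)-\delta\tau, \label{eq:A1}\\
 \E\,\gap_\psi(\tau)&\le\theta\,u(\tau). \label{eq:A2}
\end{align}
\end{definition}

Accuracy concerns one bidder at a time. The next lemma turns it into a guarantee
for the whole market.

\begin{lemma}\label{lem:transfer}
Let $\Mat$ be a downward-closed market with regular bidders. Suppose
$\psi_1,\dots,\psi_n$ are independent of one another and of the values, and each
$\psi_i$ is $(\theta,\delta)$-accurate for $F_i$. Then the weighted mechanism satisfies
\begin{equation}\label{eq:transfer}
 \E\,\Rev\ \ge\ \E\, W(w)-\theta\sum_i\E\, u_i(\tau_i(w))\ \ge\ (1-6\theta-\kappa\delta)\,\OPT ,
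\end{equation}
provided $6\theta+\kappa\delta<1$.
\end{lemma}

\begin{proof}
\emph{Charging the payments.} Let $p_i$ be the price facing bidder $i$, and let
$x_i$ indicate that she wins. A winner has $w_i\ge\tau_i$ and a loser has
$w_i\le\tau_i$, so $w_ix_i=\tau_ix_i+(w_i-\tau_i)^+$. Summing over the bidders
gives, on every bid profile,
\begin{equation}\label{eq:charge}
 \sum_ip_ix_i=W(w)-\sum_i\big[(w_i-\tau_i)^+-(p_i-\tau_i)x_i\big].
\end{equation}
Conditioned on all weight functions and on $v_{-i}$, the $i$-th bracket has
expectation at most $\gap_{\psi_i}(\tau_i)$. The threshold $\tau_i$ is independent
of $\psi_i$, so \eqref{eq:A2} gives the first inequality in \eqref{eq:transfer}.

\emph{Comparing with the true virtual values.} We interpolate between the true and
the misspecified weights. For $t\in[0,1]$, independently for each $i$, let $w^t_i$
equal $\psi_i(v_i)$ with probability $t$ and $\phi_i^+$ otherwise. Write
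$\tau_i^t=\tau_i(w^t)$ and $\overline U_i=\E\, U_{\psi_i}$, and define
\[
 g(t)=(1-t)\sum_ic_i+\E\, W(w^t).
\]
Then $g(0)\ge\OPT$ by Lemma~\ref{lem:myerson}, and $g(1)=\E\, W(w)$. The function
$g$ is a polynomial: if each bidder has her own mixing probability, it is affine
in each of them. Adding the partial derivatives, and using \eqref{eq:marginal},
\eqref{eq:u} and then \eqref{eq:A1}, we get
\begin{equation}\label{eq:derivative}
 g'(t)=\sum_i\E\big[\overline U_i(\tau_i^t)-u_i(\tau_i^t)\big]
 \ \ge\ -\theta\sum_i\E\, u_i(\tau^t_i)-\delta\sum_i\E\,\tau_i^t .
\end{equation}
By \eqref{eq:sums}, the last sum is at most $\kappa g(t)$. To bound the other sum,
note that \eqref{eq:u} and \eqref{eq:sums} give
\[
 \sum_i\E\big[t\,\overline U_i(\tau_i^t)+(1-t)u_i(\tau_i^t)\big]
 =(1-t)\sum_ic_i+\E\sum_i(w^t_i-\tau_i^t)^+\le g(t).
\]
By \eqref{eq:A1}, the $i$-th bracket on the left is at least
$(1-\theta)u_i(\tau_i^t)-\delta\tau_i^t$. Since $\theta<1/6$ and $\kappa\delta<1$,
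\begin{equation}\label{eq:margins}
 \sum_i\E\, u_i(\tau_i^t)\le\frac{1+\kappa\delta}{1-\theta}\,g(t)\le3g(t).
\end{equation}
Now \eqref{eq:derivative} yields $g'\ge-(3\theta+\kappa\delta)g$, and therefore
$g(1)\ge(1-3\theta-\kappa\delta)\OPT$. By \eqref{eq:margins} at $t=1$, the middle
expression in \eqref{eq:transfer} is at least $(1-3\theta)g(1)$. The lemma follows.
\end{proof}

It remains to build accurate weight functions from samples. Fix an integer
$m\le N$, the \emph{guard}. Sort one bidder's samples as $s_1\ge\dots\ge s_N$, and
let $\hat q(p)$ be the fraction of them that are at least $p$. Define
\begin{equation}\label{eq:uhat}
 \hat u(\tau)=\max\big\{(p-\tau)\hat q(p):\ p\in\{s_m,\dots,s_N,\infty\}\big\},
\end{equation}
and let $\pi(\tau)$ be the largest maximizer. The function $\hat u$ is an upper
envelope of lines, and its right derivative is $-\hat q(\pi(\tau))$. So $\pi$ is a
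nondecreasing, right-continuous step function that is eventually infinite, and
\begin{equation}\label{eq:envelope}
 \hat u(\tau)=\int_\tau^\infty\hat q(\pi(y))\,dy .
\end{equation}
The \emph{empirical weight function} is $\psi(b)=\min\{y\ge0:\pi(y)>b\}$. It
satisfies $\psi(b)>y\iff b\ge\pi(y)$. Its critical prices at $\tau$ are therefore
$\pi(\tau)$ and the left limit of $\pi$ at $\tau$, and both attain the maximum in
\eqref{eq:uhat}.

In more familiar terms, $\psi$ is the positive part of the ironed virtual value
of the empirical distribution capped at $s_m$. We write $\Emp_m$ for the weighted
mechanism that uses these weight functions.

\begin{lemma}\label{lem:accurate}
If $F$ is regular and $8\le m\le N$, the empirical weight function is
$(\theta,\delta)$-accurate with $\delta=m/N$ and $\theta=10/\sqrt m+m/N$.
\end{lemma}

\begin{proof}
Write $s_j=P(\xi_j)$, where $\xi_1\le\dots\le\xi_N$ are sorted independent uniform
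variables, and put $\xi_{N+1}=1$. Let
\[
 \alpha=\max_{m\le j\le N}\frac{j}{N\xi_j},\qquad
 \beta=\max_{m\le j\le N}\frac{N\xi_{j+1}}{j},\qquad \Gamma=\alpha\beta\ge1 .
\]
We have $\E\,\xi_m=m/(N+1)$. A standard maximal inequality, proved in
Appendix~\ref{app:proofs}, gives
\begin{equation}\label{eq:Gamma}
 \E\,\Gamma\le1+10/\sqrt m .
\end{equation}
If $p\le s_m$, then $\hat q(p)=j/N$ for some $j\ge m$, and
$\xi_j\le q(p)\le\xi_{j+1}$ by \eqref{eq:galois}. Hence
\begin{equation}\label{eq:ratio}
 \hat q(p)/\alpha\le q(p)\le\beta\,\hat q(p)\qquad\text{for all }p\le s_m .
\end{equation}
Fix $\tau$ and omit it from the notation. Let
$\bar u=\sup_{p\le s_m}(p-\tau)^+q(p)$ be the best true profit among prices below
the guard. Rounding a price up to the nearest sample does not change $\hat q$, so
$\hat u=\max_{p\le s_m}(p-\tau)^+\hat q(p)$. Also
$U_\psi=\int_\tau^\infty q(\pi(y))\,dy$. Thus \eqref{eq:envelope} and
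\eqref{eq:ratio} give
\[
 \bar u/\beta\le\hat u\le\alpha u,\qquad \hat u/\alpha\le U_\psi\le\beta\hat u .
\]
Every critical price $p$ attains $\hat u$, so $(p-\tau)q(p)\ge\hat u/\alpha$.
Consequently
\begin{equation}\label{eq:gapbound}
 \gap_\psi\le(\beta-1/\alpha)\,\hat u\le(\Gamma-1)\,u .
\end{equation}
Together with \eqref{eq:Gamma}, this proves \eqref{eq:A2}. The bound
$U_\psi\le\Gamma u$ shows that $\E\,U_\psi(0)$ is finite.

Next consider a price $p>s_m$ with $p>\tau$ and $x=q(p)>0$. By \eqref{eq:galois},
$x<\xi_m$ and $pq(p)\le R(x)$. Since $R$ is concave and $R(1)\ge0$, we have
$R(\xi_m)\ge(1-\xi_m)R(x)$. The price $s_m$ sells with probability at least
$\xi_m$, so
\[
 \bar u\ge R(\xi_m)-\tau\xi_m\ge(1-\xi_m)(p-\tau)q(p)-\tau\xi_m .
\]
Prices at most $s_m$ earn at most $\bar u$ by definition. Therefore
$\bar u\ge(1-\xi_m)u-\tau\xi_m$. Using $1/\Gamma\ge2-\Gamma$ and $\bar u\le u$, we
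conclude that
\begin{equation}\label{eq:Ubound}
 U_\psi\ge\bar u/\Gamma\ge\bar u-(\Gamma-1)u\ge\big(1-(\Gamma-1)-\xi_m\big)u-\xi_m\tau .
\end{equation}
Taking expectations proves \eqref{eq:A1}.
\end{proof}

\begin{theorem}\label{thm:upper}
In every downward-closed market with regular bidders, and for all $8\le m\le N$,
the mechanism $\Emp_m$ satisfies
\[
 \E\,\Rev\ \ge\ \Big(1-\frac{60}{\sqrt m}-\frac{7\kappa m}{N}\Big)\OPT .
\]
Consequently $N(\Mat,\eps)=O(\kappa/\eps^3)$ for all $\eps\in(0,1)$.
\end{theorem}

\begin{proof}
We may assume the factor on the right is positive. The parameters of
Lemma~\ref{lem:accurate} satisfy
$6\theta+\kappa\delta\le60/\sqrt m+7\kappa m/N$, so Lemma~\ref{lem:transfer} gives
the first claim. For the second, take $m=\lceil(360/\eps)^2\rceil$ and
$N=\lceil42\kappa m/\eps\rceil$. The loss $\OPT-\Rev$ is nonnegative for every
sample, and its expectation is at most $\eps\,\OPT/3$. Markov's inequality
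finishes the proof.
\end{proof}

\begin{remark}
The guard depends only on $\eps$, so the mechanism need not compute $\kappa$. For
confidence $1-\eta$, it suffices to multiply $m$ and $N$ by $O(\log(2n/\eta))$.
Indeed, by the tail bound at the end of Appendix~\ref{app:proofs}, with
probability $1-\eta$ every bidder then has $\Gamma=1+O(\eps)$ and $\xi_m\le3m/N$.
On this event, \eqref{eq:gapbound} and \eqref{eq:Ubound} let us apply
Lemma~\ref{lem:transfer} to the realized weight functions.
\end{remark}

\section{Lower Bounds in Downward-Closed Markets}
\label{sec:lower}

Displacement is a real cost of learning, and not only a feature of our analysis.
The following example shows how it arises.

\begin{example}\label{ex:star}
Fix $a\in(0,1]$ and $L\ge300$, and put $\rho=a/L$. For $b\in\{0,1\}$, let $D_b$ be
the distribution on $[a,2L]$ given by
\[
 \Pr[X\ge x]=\begin{cases} a/x & a\le x\le L,\\[4pt]
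 \rho\,\dfrac{L-2b}{x-2b} & L\le x\le 2L.\end{cases}
\]
The virtual value is $0$ on $[a,L)$, is $2b$ on $[L,2L)$, and is $2L$ at the atom
$2L$. Both distributions are thus regular, and both have monopoly revenue $a$.
Call $X$ \emph{high} if $X\ge L$, which has probability $\rho$ under either
distribution. Call it \emph{ambiguous} if $L\le X<2L$.

Now let one bidder with deterministic value $1$ conflict with $n-1$ mutually
compatible bidders. Give each of the latter either $D_0$ or $D_1$, with $a=1/n$.
If a bidder is ambiguous and nobody else is high, she should displace the
deterministic bidder exactly when $b=1$. The wrong decision costs one unit of
virtual value. The situation occurs with probability about $1/(2L)$, and we will
see that it takes on the order of $nL^3$ samples to tell $D_0$ from $D_1$.
\end{example}

The next lemma isolates the statistical part of the example. Consider a family
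of instances indexed by $b\in\{0,1\}^J$, where $J\subseteq[n]$. Each $i\in J$ has
a nonnegative value that is a fixed increasing affine function of
$X_i\sim D_{b_i}$. The other bidders have fixed deterministic values. Say that
$i\in J$ is \emph{mistreated} if $X_i$ is ambiguous and either she wins with
$b_i=0$ or she loses with $b_i=1$.

\begin{lemma}\label{lem:testing}
Suppose that for each $i\in J$ we have a number $d_i>0$ and an event $\Ev_i$
determined by which bidders of $J-i$ are high. Let $K=\sum_{i\in J}d_i$, and assume:
\begin{enumerate}
\item $\sum_{i\in J}d_i\Pr[\Ev_i]\ge0.95K$.
\item For every $b$, every value profile and every feasible set $A$ of winners,
\[
 W(\phi^+)-\phi(A)\ \ge\ \sum_{i\in J}d_i\,\one[\Ev_i\text{ holds and $i$ is mistreated}].
\]
\end{enumerate}
If $N\le L^3/(1800a)$, then for every learner there is a $b$ for which
$\OPT-\Rev>\rho K/20$ with probability greater than $1/3$.
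\end{lemma}

\begin{proof}
The likelihood ratio of $D_1$ to $D_0$ is $1$ below $L$. On $[L,2L)$ it is
$\frac{(L-2)x^2}{L(x-2)^2}$, which decreases from $\frac L{L-2}$ to
$\frac{L(L-2)}{(L-1)^2}$. At the atom it is $\frac{L-2}{L-1}$. So it is always
within $3/L\le0.01$ of $1$. The Kullback--Leibler divergence of $D_1$ from $D_0$ is
at most the $\chi^2$-divergence, which is at most $9\rho/L^2=9a/L^3$. For $N$
samples the divergence is at most $1/200$. By Pinsker's inequality, the total
variation distance between $D_0^N$ and $D_1^N$ is at most $0.05$.

Draw $b$ uniformly at random. Given $b$ and the learned mechanism, let $Y$ be the
expectation of the right side of property 2 over the bids and the mechanism's
coins. Lemma~\ref{lem:myerson} gives $\OPT-\Rev\ge Y$. A draw from $D_0$ is
ambiguous with probability $\rho/2$, so we always have $Y\le1.01\,\rho K/2$.

Fix $i\in J$, and condition on everything except $b_i$, the samples of bidder $i$,
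and $X_i$. This determines $\Ev_i$. Whether $i$ wins is now a function of her
samples and $X_i$. Let $f_0,f_1$ be the densities of $D_0,D_1$ on $[L,2L)$, and let
$h_0,h_1$ be the densities of $D_0^N,D_1^N$ with respect to $D_0^N$. The
conditional probability that $i$ is mistreated is at least
\[
 \frac12\iint\min\{f_0h_0,\,f_1h_1\}\ \ge\
 \frac12\int\min\{f_0,f_1\}\int\min\{h_0,h_1\}\ \ge\
 \frac12\cdot0.99\cdot\frac\rho2\cdot0.95\ \ge\ 0.47\cdot\frac\rho2 .
\]
By property 1, $\E\, Y\ge0.44\,\rho K/2$. Therefore
\[
 \Pr\big[Y>0.1\,\rho K/2\big]\ge\frac{0.44-0.1}{1.01-0.1}>\frac13 ,
\]
and the same bound holds for some fixed $b$.
\end{proof}

We now place the example inside an arbitrary market. The weights that attain the
exchange number will play the part of the deterministic bidder.

\begin{theorem}\label{thm:lower}
Let $\Mat$ be a downward-closed market and let $0<\eps\le1/24000$. Suppose that
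(a) $\eps\le\kappa/(24000\,n)$, or (b) $\Mat$ is given by a conflict graph, or
(c) $\Mat$ is a matroid. Then
\[
 N(\Mat,\eps)>\frac{\kappa}{2\cdot10^9\,\eps^3}.
\]
Together with Theorem~\ref{thm:upper}, this gives $N(\Mat,\eps)=\Theta(\kappa/\eps^3)$.
\end{theorem}

\begin{proof}
Put $L=1/(80\eps)\ge300$, and suppose
$N\le\kappa/(2\cdot10^9\eps^3)$. Then $N\le\kappa L^3/3600$. In each case below we
construct a family to which Lemma~\ref{lem:testing} applies and in which
$\rho K/20\ge\OPT/(80L)=\eps\,\OPT$. This shows that $N$ samples do not suffice.
Bidders who are not mentioned have value $0$. To bound $\OPT$ we use the sum of
the bidders' monopoly revenues.

\emph{The case $\kappa<2$.} Take $a=1$, so that $N\le L^3/(1800a)$. Let $J$ consist
of one bidder with value $X-1$. Her virtual value is $2b-1$ when $X$ is ambiguous.
Both properties hold with $d_i=1$ and with $\Ev_i$ the sure event. Here
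$\OPT\le1$ and $\rho K/20=1/(20L)$, as required.

From now on $\kappa\ge2$ and $a=1/\kappa$, so again $N\le L^3/(1800a)$.

\emph{Cases (a) and (b).} Choose weights $w$ that attain $\kappa$, scaled so that
$W(w)=1$. In case (b), use the weights from Proposition~\ref{prop:kappa}. Let $O$ be
a maximum-weight feasible set. Setting the weights outside $O$ to zero preserves
$W$ and cannot increase any $W_i^{\rm in}$. So we may assume $w$ is supported on
$O$. Then $d_i(w)=w_i$ for $i\in O$.

Let $J$ be the set of $i\notin O$ with $d_i(w)>0$, and put $d_i=d_i(w)$. Then
$K=\kappa-1\ge\kappa/2$. Give each $j\in O$ the deterministic value $w_j$, and give
each $i\in J$ the value $d_iX_i$. We have $\OPT\le1+aK\le2$ and
$\rho K/20\ge1/(40L)\ge\OPT/(80L)$.

Let $\Ev_i$ be the event that no bidder of $J-i$ is high. It fails with probability
at most $|J|/(\kappa L)$. This is at most $1/300$: in case (a) because
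$L\ge300n/\kappa$, and in case (b) because $|J|=\kappa-1$. So property 1 holds.

For property 2, the left side is always nonnegative. Suppose $\Ev_i$ holds and $i$
is mistreated. Then $i$ is the only high bidder, so hers is the only nonzero term
on the right. The virtual values equal $w$, except that $\phi_i=2b_id_i$. If
$b_i=0$ and $i$ wins, then $\phi(A)\le W_i^{\rm in}(w)=1-d_i$, while $W(\phi)=1$. If
$b_i=1$ and $i$ loses, then $\phi(A)\le1$, while $W(\phi)=1+d_i$. Either way the
difference is at least $d_i$.

\emph{Case (c).} Now many bidders may be high at once, and we use the matroid
structure to add up their costs. Choose $S$ with $|S|=\kappa\,r(S)$, and let $O$ be
a basis of $S$. Put $J=S\setminus O$ and $d_i=1$ for $i\in J$. Give the members of
$O$ the deterministic value $1$, and give each $i\in J$ the value $X_i$. Then
$K=(\kappa-1)|O|\ge\kappa|O|/2$ and $\OPT\le|O|+aK\le2|O|$. Hence
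$\rho K/20\ge|O|/(40L)\ge\OPT/(80L)$.

Let $T\subseteq J$ be the set of high bidders, and let $\Ev_i$ be the event
$i\notin\spn(T-i)$. By Proposition~\ref{prop:kappa},
$|\spn(T)|\le\kappa\, r(T)\le\kappa|T|$. So
\[
 \sum_{i\in J}\Pr[\Ev_i\text{ fails}]\le\E\,|\spn(T)|\le\kappa\rho K=K/L ,
\]
which proves property 1.

For property 2, let $B_y=\{i:\phi_i>y\}$. All virtual values are nonnegative, so
\eqref{eq:layers} gives
\[
 W(\phi)-\phi(A)=\int_0^\infty\big(r(B_y)-|A\cap B_y|\big)\,dy ,
\]
and the integrand is nonnegative. For $0<y<1$ we have $O\subseteq B_y\subseteq S$,
so $r(B_y)=r(S)\ge|A\cap S|$. The integrand is then at least the number of winners
in $S\setminus B_y$. These include all mistreated bidders with $b_i=0$.

For $1<y<2$ we have $B_y\subseteq T$. A mistreated bidder with $b_i=1$ lies in
$B_y\setminus A$, and if $\Ev_i$ holds she is not spanned by $B_y-i$. All such
bidders can therefore be added, one at a time, to the independent set
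$A\cap B_y$. So the integrand is at least their number. Integrating over the two
intervals proves property 2.
\end{proof}

The restriction on $\eps$ in case (a) is needed because, outside matroids, many
bidders may share the cost of a single displacement.

\begin{example}\label{ex:sharp}
Fix a set $O$ of $k$ bidders, where $2\le k<n$. The feasible sets are $O$ itself
and all sets that do not contain $O$. Unit weights on $O$ give $d_i=1$ for every
$i$, so $\kappa\ge n/k$. For arbitrary weights, dropping the lightest member of
$O-i$ shows that $d_i\le w_i+w(O)/(k-1)$. Since $O$ and its complement are both
feasible, it follows that $\kappa\le2+n/(k-1)$. Thus $\kappa/n=\Theta(1/k)$.

A learner may exclude one uniformly random member of $O$ and treat the remaining
bidders as unconstrained. This loses at most a $1/k$ fraction of the unconstrained
revenue, and the unconstrained market has exchange number $1$. By
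Theorem~\ref{thm:upper}, $N(\Mat,\eps)=O(1/\eps^3)$ as soon as $\eps\ge2\kappa/n$,
although $\kappa$ can be arbitrarily large.
\end{example}

\section{Open Questions}

Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the sample complexity of
every downward-closed market for sufficiently small $\eps$. They do not determine
it for a general market when $\eps$ is much larger than $\kappa/n$, and
Example~\ref{ex:sharp} shows that another parameter is needed there. The extreme
case is a constant-factor approximation. In matroid markets one sample per bidder
is enough~\cite{dry15,hr09}. We do not know whether a bounded number of samples is
enough for regular bidders in every downward-closed market.

It is also natural to ask for a market-by-market answer for narrower families,
such as distributions with monotone hazard rate. Our hard instances use heavy
tails, and we expect a different parameter to govern light-tailed bidders outside
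matroids.

\appendix

\section{Missing proofs}
\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:kappa}]
Let $\Mat$ be a matroid and let $\chi=\max_{S\ne\emptyset}|S|/r(S)$. Unit weights
on a maximizing set $S$ give $W=r(S)$ and $d_i\ge1$ for $i\in S$, so
$\kappa\ge\chi$.

Conversely, fix $w$ and a maximum-weight basis $O$, and let
$O_y=\{j\in O:w_j>y\}$. We claim that $d_i(w)>y$ implies $i\in\spn(O_y)$. If
$i\in O$, this holds because $d_i\le w_i$. Otherwise $O+i$ contains a unique
circuit $C$. For each $j\in C-i$ the set $O+i-j$ is independent, so $d_i\le w_j$.
Hence $d_i>y$ forces $C-i\subseteq O_y$, which proves the claim. It follows that
\[
 \sum_id_i(w)\le\int_0^\infty|\spn(O_y)|\,dy\le\chi\int_0^\infty|O_y|\,dy=\chi\,W(w).
\]

For a conflict graph, let $O$ be a maximum-weight feasible set. We can insert $i$
into $O$ after removing her neighbors. So $d_i$ is at most the weight of the part
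of $O$ that lies in the closed neighborhood of $i$. Each vertex lies in at most
$\Delta+1$ closed neighborhoods, so $\kappa\le\Delta+1$. With unit weight on one
vertex of degree $\Delta$, we have $W=1$, and $d_i=1$ for that vertex and each of
its neighbors.
\end{proof}

\begin{proof}[Proof of inequality \eqref{eq:Gamma}]
Let $Z_j$ be the sum of the first $j$ terms of a sequence of independent
exponential variables of mean $1$. The vector $(\xi_j)_{j\le N+1}$ has the same law
as $(Z_j/Z_{N+1})_{j\le N+1}$. The normalization cancels in $\Gamma=\alpha\beta$, so
$\Gamma\le(1+A)(1+B)$, where
\[
 A=\sup_{j\ge m}\,(j/Z_j-1)^+,\qquad B=\sup_{j\ge m}\,(Z_{j+1}/j-1)^+ .
\]
The averages $Z_j/j$ form a reverse martingale, so convex functions of them form
reverse submartingales. We have $\E[1/Z_m]=1/(m-1)$ and
$\E[1/Z_m^2]=1/((m-1)(m-2))$. For $m\ge8$, Doob's $L^2$ inequality gives
\[
 \|A\|_2\le2\,\Big\|\frac m{Z_m}-1\Big\|_2=2\sqrt{\frac{m+2}{(m-1)(m-2)}}
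 \le2\sqrt{\frac2m}\le\frac3{\sqrt m}.
\]
Similarly, $B\le\frac1m+\frac{m+1}m\sup_{j>m}|Z_j/j-1|$, and $Z_{m+1}/(m+1)$ has
variance $1/(m+1)$. So
\[
 \|B\|_2\le\frac{1+2\sqrt{m+1}}{m}\le\frac3{\sqrt m}.
\]
By the Cauchy--Schwarz inequality, $\E\,\Gamma\le1+6/\sqrt m+9/m\le1+10/\sqrt m$.
\end{proof}

For the remark after Theorem~\ref{thm:upper}, apply Doob's maximal inequality to
exponentials of $Z_j/j$. Chernoff's bound for $Z_m$ then gives, for $0<y\le1/2$,
\[
 \Pr\Big[\sup_{j\ge m}|Z_j/j-1|\ge y\Big]\le2e^{-my^2/3}.
\]
Outside this event, $\Gamma\le(1+\frac1m)\frac{1+y}{1-y}$ and $\xi_m\le3m/N$.

\section{A note on corrupted samples}
\label{app:red}

In a matroid market, the guarantee of Theorem~\ref{thm:upper} survives the
presence of fully misspecified bidders. This is a sample-based counterpart of the
matroid theorem of~\cite{adk20}.

\begin{theorem}
Let $\Mat$ be a matroid market and let $G\subseteq[n]$ be unknown to the seller.
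Suppose the bidders in $G$ are regular, and that their samples and values are drawn
independently from their distributions. Let every other bidder have arbitrary fixed
samples and an arbitrary fixed bid. Then for $8\le m\le N$, the mechanism $\Emp_m$
satisfies
\[
 \E\,\Rev\ \ge\ \Big(1-\frac{60}{\sqrt m}-\frac{7\kappa m}{N}\Big)\OPT_G ,
\]
where $\OPT_G$ is the optimal revenue from the bidders in $G$ alone.
\end{theorem}

\begin{proof}
We may assume the factor on the right is positive. Let $w^G$ agree with $w$ on $G$
and vanish elsewhere. A maximizer in \eqref{eq:uhat} has nonnegative profit, so
every critical price at $\tau$ is at least $\tau$, whatever the samples are. For
$i\notin G$, the $i$-th bracket in \eqref{eq:charge} is therefore at most
$(w_i-\tau_i)^+=W(w)-W_i^{\rm out}(w)$.

By \eqref{eq:layers}, the maximum weight is a submodular function of the set of
available bidders. This has two consequences. First,
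\[
 \sum_{i\notin G}\big(W(w)-W_i^{\rm out}(w)\big)\le W(w)-W(w^G).
\]
Second, $\tau_i(w)\ge\tau_i(w^G)$ for $i\in G$, as one sees by applying
\eqref{eq:marginal} with a large weight for $i$.

Bound the brackets of the bidders in $G$ as in Lemma~\ref{lem:transfer}, with
$\theta$ from Lemma~\ref{lem:accurate}. Since each $u_i$ is nonincreasing, we obtain
\[
 \E\,\Rev\ \ge\ \E\, W(w^G)-\theta\sum_{i\in G}\E\, u_i(\tau_i(w^G)).
\]
The right side is the middle expression of \eqref{eq:transfer} for the restriction
of $\Mat$ to $G$. That restriction has exchange number at most $\kappa$ by
Proposition~\ref{prop:kappa}, and the claim follows.
\end{proof}

\end{document}
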